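\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}

\title{Resonance masses of excited charmed mesons from single-meson operators in lattice QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We present bounds that relate lattice QCD energies obtained with single-meson operators, such as the highly excited $D$ and $D_s$ spectra, to the masses and widths of resonances. They allow any number of open channels, each with any number of hadrons. If a variational state has energy variance $\sigma^2$ and its running width never exceeds $\Gamma$, its Breit--Wigner mass lies within $(\Gamma/2\pi)\,\mathrm{arcsinh}(2\pi\sigma^2/\Gamma^2)$ of the variational energy, and this is sharp. The customary rule that such energies are accurate to a hadronic width therefore holds up to an unavoidable logarithm. On the lattices used for the charm spectra it holds as stated for $\Gamma\geq35$~MeV. When the self-energy continues through the cut we also locate the poles. For an isolated pole we construct an estimate of the mass and width whose error falls exponentially with the number of time-slices, at an optimal rate that does not vanish with the width. The bound $\Gamma$ is an input, and no new lattice data are reported.}

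\begin{document}
\maketitle

\section{Introduction}
\label{sec:intro}

Lattice QCD predicts many more open-charm mesons than have been observed. Moir, Peardon, Ryan, Thomas and Liu~\cite{Moir:2013} identified thirty-five states in each of the $D$ and $D_s$ sectors, with spins up to four and including a supermultiplet of hybrids. The same pattern has since been found at a lighter pion mass~\cite{Cheung:2016} and with bottom quarks~\cite{Gayer:2024}. These calculations use only quark-bilinear operators, although almost all of the states can decay strongly.

A decaying state is properly treated by including multi-meson operators and applying a finite-volume quantisation condition~\cite{Luscher:1991,Briceno:2017}. This has been done for the lowest positive-parity charmed mesons~\cite{Moir:2016,Cheung:2020,Lang:2025} and for further channels at the $SU(3)$ flavour point~\cite{Yeo:2026}. The method requires every open channel to be described. That is not yet practical for the charm-light hybrids, which lie around or above the $D\pi\pi\pi$ threshold even at $m_\pi=391$~MeV.

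The interpretation of the higher spectrum therefore rests on a rule of thumb: a single-meson energy lies within about one hadronic width of the resonance mass~\cite{Moir:2013,Gayer:2024}. The rule has numerical support from the $\rho$ meson~\cite{Dudek:2012,Wilson:2015} but, to our knowledge, no derivation. Recent two-sided bounds on lattice energies~\cite{Wagman:2024,Detmold:2026} concern finite-volume levels, and the stronger ones need a gap that closes as the volume grows. We compare with these and other approaches in Section~\ref{sec:other}.

In this paper we replace the rule by a sharp inequality, which needs no gap and applies to groups of nearly degenerate levels. With an assumption of local analyticity we then show that each level corresponds to a pole. We also show that single-meson correlators determine an isolated pole to an arbitrarily small fraction of $\Gamma$, and find the best possible rate of convergence.

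We do not improve the numerical values of the spectrum. What we add is control of the error made by ignoring decays, conditional on the hypotheses stated below. Statistical errors, discretisation effects and the unphysical pion mass are not addressed.

\section{Variational states and their self-energy}
\label{sec:setup}

For a matrix $X$ we write $\mathrm{Re}\,X=(X+X^\dagger)/2$ and $\mathrm{Im}\,X=(X-X^\dagger)/2i$. Matrix inequalities refer to quadratic forms and $\|X\|$ is the operator norm.

\subsection{Optimised states}

As in any variational calculation, we assume that the correlators in a given irrep have a positive spectral representation,
\begin{equation}
C_{ij}(t)=\langle0|\mathcal O_i\,e^{-Ht}\,\mathcal O_j^\dagger|0\rangle ,
\end{equation}
where $H\geq E_0$ in that irrep. The spatial volume may be finite or infinite. Solving the generalised eigenvalue problem~\cite{Michael:1985,Luscher:1990}
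\begin{equation}
C(t_0+\tau)\,w^n=e^{-m_n\tau}\,C(t_0)\,w^n ,\qquad w^{n\dagger}C(t_0)\,w^{n'}=\delta_{nn'},
\end{equation}
gives variational energies $m_n$ and orthonormal states $|\psi_n\rangle=\sum_i w^n_i\,e^{-Ht_0/2}\mathcal O_i^\dagger|0\rangle$. We select any $k$ of these, with $m_1\leq\dots\leq m_k$. Let $P$ project onto their span and let $Q=1-P$.

To avoid approximating time derivatives we choose a reference energy $m$ and work with
\begin{equation}
K=\frac{1-e^{-\tau(H-m)}}{\tau} .
\label{eq:K}
\end{equation}
A spectral value $x$ of $K$ corresponds to the energy $E=m-\tau^{-1}\log(1-\tau x)\approx m+x$. All masses and widths below are expressed in this variable. The spectrum of $K$ lies in $[s_-,s_+]$, where $s_+=1/\tau$ and
\begin{equation}
W\equiv s_+-s_-=\tau^{-1}e^{\tau(m-E_0)} .
\label{eq:W}
\end{equation}
The matrix $A=PKP$ is diagonal, and its entries $x_1\leq\dots\leq x_k$ are the images of the $m_n$. For $k=1$ and $m=m_1$ we have $x_1=0$. The covariance matrix $B=PKQKP$ requires one more time-slice,
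\begin{equation}
B_{nn'}=\frac{e^{2m\tau}}{\tau^2}\Big[w^{n\dagger}C(t_0+2\tau)\,w^{n'}-\delta_{nn'}e^{-2m_n\tau}\Big],\qquad \sigma^2\equiv\|B\| .
\end{equation}

\subsection{The running width}

For $\mathrm{Im}\,z>0$ the Feshbach formula~\cite{Feshbach:1958} gives the propagator of the selected states as
\begin{equation}
G(z)\equiv P(z-K)^{-1}P=F(z)^{-1},\qquad F(z)=z-A-\Sigma(z),
\label{eq:feshbach}
\end{equation}
with self-energy
\begin{equation}
\Sigma(z)=PKQ\,(z-QKQ)^{-1}QKP=\int\frac{d\nu(s)}{z-s} .
\end{equation}
Here $\nu$ is a positive matrix-valued measure on $[s_-,s_+]$ with total weight $B$. It contains all the omitted states, whatever their particle content.

We define the \emph{running width} at resolution $\eta>0$ by
\begin{equation}
\Gamma_\eta(s)=-2\,\mathrm{Im}\,\Sigma(s+i\eta)=\int\frac{2\eta\,d\nu(s')}{(s-s')^2+\eta^2} .
\end{equation}
For $\eta=0$ we set $\Gamma_0=2\pi\,d\nu/ds$, which is the golden-rule rate summed over all channels. A bound on $\Gamma_0$ in an interval is understood to include the existence of this density there. Taking $\eta>0$ accommodates a finite volume and stable states, for which $\nu$ has point masses.

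Our hypothesis is that $\Gamma_\eta(s)\leq\Gamma$ in a window of energies, and throughout we write
\begin{equation}
\gamma=\Gamma/2\pi .
\end{equation}
The hypothesis permits a dense spectrum of missed levels and any number of thresholds. It limits only how much coupling can be concentrated at one energy. Because it involves energies away from the resonance, $\Gamma$ can exceed the physical width.

Let $\nu^{(\eta)}$ be the measure with density $\Gamma_\eta/2\pi$, and let $\nu^{(0)}=\nu$. Its total weight is again $B$. Since the half-widths of Lorentzians add under convolution,
\begin{equation}
\Sigma(x+i\bar\epsilon)=\int\frac{d\nu^{(\eta)}(s)}{x+i\epsilon-s},\qquad \bar\epsilon=\eta+\epsilon,\quad\epsilon>0 .
\label{eq:shifted}
\end{equation}

\section{Resonance masses}
\label{sec:masses}

We separate the inverse propagator into Hermitian parts,
\begin{equation}
F(x+i\bar\epsilon)=U(x)+iV(x),\qquad U(x)=x-A-\mathrm{Re}\,\Sigma(x+i\bar\epsilon),\qquad V(x)\geq\bar\epsilon .
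\end{equation}
The \emph{Breit--Wigner masses} at resolution $\bar\epsilon$ are the zeros of $\det U$, counted by the dimension of the null space. They are the energies at which the resonant factor $(U-iV)(U+iV)^{-1}$ has an eigenvalue $-1$, that is, a phase shift of $90^\circ$.

\subsection{A bound on the mass shift}

By Eq.~\ref{eq:shifted}, $\mathrm{Re}\,\Sigma(x+i\bar\epsilon)=\int h(x-s)\,d\nu^{(\eta)}(s)$ with $h(u)=u/(u^2+\epsilon^2)$. We bound this with the bathtub principle~\cite{LiebLoss}. Choose $D\geq\epsilon$. The function $h$ exceeds $h(D)$ exactly on $(\epsilon^2/D,D)$. If $\Gamma_\eta\leq\Gamma$ on $(x-D,x)$, it follows that
\begin{equation}
\mathrm{Re}\,\Sigma(x+i\bar\epsilon)\;\leq\;h(D)\,\sigma^2+\gamma\int_{\epsilon^2/D}^{D}\big[h(u)-h(D)\big]\,du\;\equiv\;\delta .
\label{eq:bathtub}
\end{equation}
In the same way $\mathrm{Re}\,\Sigma(x+i\bar\epsilon)\geq-\delta$ if $\Gamma_\eta\leq\Gamma$ on $(x,x+D)$. Evaluating the integral gives
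\begin{equation}
\delta=\gamma\log\frac{D}{\epsilon}+\frac{D}{D^2+\epsilon^2}\left[\sigma^2-\gamma\Big(D-\frac{\epsilon^2}{D}\Big)\right].
\label{eq:delta}
\end{equation}
The derivative with respect to $D$ is $h'(D)$ times the square bracket. For $\Gamma>0$ the minimum is therefore at the point $D_*$ where the bracket vanishes, and there
\begin{equation}
\delta=\gamma\,\mathrm{arcsinh}\,\frac{\sigma^2}{2\gamma\epsilon} .
\label{eq:deltastar}
\end{equation}

We also need a bound on the slope. Since $h'(u)$ is positive only for $|u|<\epsilon$, the condition $\Gamma_\eta\leq\Gamma$ on $(x-\epsilon,x+\epsilon)$ implies
\begin{equation}
\frac{d}{dx}\,\mathrm{Re}\,\Sigma(x+i\bar\epsilon)\leq\gamma\,\big[h(\epsilon)-h(-\epsilon)\big]=\frac{\gamma}{\epsilon} .
\label{eq:slope}
\end{equation}

\subsection{Matching levels to resonances}

\paragraph{Result 1.} \emph{Fix $\eta\geq0$, $\epsilon>\gamma$ and $D\geq\epsilon$. Let $\delta$ be given by Eq.~\ref{eq:delta} and let $\Delta=\max(D-\delta,\delta+\epsilon)$. Suppose that $\Gamma_\eta(s)\leq\Gamma$ for $x_1-\Delta<s<x_k+\Delta$. Then there are exactly $k$ Breit--Wigner masses $M_1\leq\dots\leq M_k$ in $[x_1-\delta,x_k+\delta]$, and
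\begin{equation}
|M_j-x_j|\leq\delta .
\label{eq:main}
\end{equation}
If $v$ is a unit null vector of $U(M_j)$, the spectral measure $\mu_v$ of $K$ in the state $\sum_nv_n|\psi_n\rangle$ satisfies
\begin{equation}
\int\frac{\bar\epsilon^{\,2}\,d\mu_v(s)}{(s-M_j)^2+\bar\epsilon^{\,2}}\geq\frac{\bar\epsilon}{\bar\epsilon+\Gamma'/2},\qquad \Gamma'=\Gamma+\frac{2\epsilon\sigma^2}{(\Delta-\delta)^2} .
\label{eq:peak}
\end{equation}
If $\Gamma_\eta(s)\leq\Gamma$ for all real $s$, one may take $\Gamma'=\Gamma$ and $\delta$ from Eq.~\ref{eq:deltastar}.}

\medskip
The right-hand side of Eq.~\ref{eq:peak} is the value of the integral for a Lorentzian of full width $\Gamma'$ centred on $M_j$. Each $M_j$ thus carries a smeared spectral peak at least as high as that of such a resonance.

To prove Result 1, let $u_1(x)\geq\dots\geq u_k(x)$ be the eigenvalues of $U(x)$. On $[x_1-\delta,x_k+\delta]$, Eq.~\ref{eq:slope} gives $dU/dx\geq1-\gamma/\epsilon>0$. By the min--max principle each $u_j$ is therefore strictly increasing there.

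The window contains $(x_j+\delta-D,\,x_j+\delta)$. Eq.~\ref{eq:bathtub} then gives $U(x_j+\delta)\geq x_j-A$, and so $u_j(x_j+\delta)\geq0$. Likewise $u_j(x_j-\delta)\leq0$. Each $u_j$ consequently has exactly one zero, which obeys Eq.~\ref{eq:main}.

For Eq.~\ref{eq:peak}, we split the imaginary part of Eq.~\ref{eq:shifted} at $x=M_j$. The window contributes at most $\Gamma/2$ to $-\mathrm{Im}\,\Sigma$. The rest of the line is at least $\Delta-\delta$ away and contributes at most $\epsilon\sigma^2/(\Delta-\delta)^2$. Hence $V\leq\bar\epsilon+\Gamma'/2$, and the last contribution is absent if the bound holds everywhere. Now put $\xi=G(M_j+i\bar\epsilon)\,v$. Since $v^\dagger U=0$, we have $1=v^\dagger F\xi=i\,v^\dagger V\xi$, and the Cauchy--Schwarz inequality gives
\begin{equation}
-\mathrm{Im}\,v^\dagger Gv=\xi^\dagger V\xi\geq\frac{1}{v^\dagger Vv}\geq\frac{1}{\bar\epsilon+\Gamma'/2} .
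\end{equation}
Multiplying by $\bar\epsilon$ completes the proof.

When the bound holds everywhere, the natural choice $\epsilon=\Gamma/2$ gives
\begin{equation}
|M_j-x_j|\leq\frac{\Gamma}{2\pi}\,\mathrm{arcsinh}\,\frac{2\pi\sigma^2}{\Gamma^2} .
\label{eq:rule}
\end{equation}
Appendix~\ref{app:extremal} shows that equality can occur for $\eta=0$. Knowledge of $\Gamma$ and $\sigma$ alone therefore guarantees accuracy to one width if and only if $\sigma^2\leq\Gamma^2\sinh(2\pi)/2\pi$, or $\sigma\lesssim6.5\,\Gamma$. For larger $\sigma$ the worst-case error grows like $(\Gamma/\pi)\log(\sigma/\Gamma)$.

\section{Resonance poles}
\label{sec:poles}

The masses $M_j$ depend on the operators and on the resolution. Pole positions do not, but defining them requires analytic continuation. In this section the volume is infinite and $\eta=0$. We call a region \emph{regular} if $\Sigma$ continues analytically into it from the upper half-plane, with
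\begin{equation}
\|\mathrm{Im}\,\Sigma(z)\|\leq\Gamma/2 .
\end{equation}
Physically, the region should contain no threshold and no resonance missed by the selected states.

Only the total running width enters this condition. For example, let $k=1$ and suppose that $\Gamma_0$ is bounded by $\Gamma/3$ on the real axis and continues into a disc with $|\Gamma_0(z)|\leq\Gamma/3$. Below the axis the continued self-energy is the first-sheet function minus $i\Gamma_0(z)$, so the disc is regular.

If the disc $|z-c|<R$ is regular and $v$ is a unit vector, then $\tanh(\pi v^\dagger\Sigma v/2\Gamma)$ takes values in the unit disc. The Schwarz--Pick lemma gives
\begin{equation}
|v^\dagger\Sigma'(z)v|\leq\frac{2\Gamma}{\pi}\,\frac{R}{R^2-|z-c|^2} .
\label{eq:pick}
\end{equation}

\subsection{Counting the poles}

\paragraph{Result 2.} \emph{Suppose that Result 1 applies with $\eta=0$ and $\epsilon=\Gamma/2$, and that the set of points within $2\Gamma$ of $[M_1,M_k]$ is regular. Then $\det F$ has exactly $k$ zeros, counted with multiplicity, in
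\begin{equation}
M_1-\tfrac25\Gamma\leq\mathrm{Re}\,z\leq M_k+\tfrac25\Gamma,\qquad-\Gamma/2\leq\mathrm{Im}\,z\leq0 .
\end{equation}
These are the poles of the continued propagator in that region. For $k=1$ the pole mass is within $\delta+\frac25\Gamma$ of $x_1$ and the pole width is at most $\Gamma$.}

\medskip
To see this, take the rectangle with the same real extent and $|\mathrm{Im}\,z|\leq0.52\,\Gamma$, and let $v$ be any unit vector. By regularity, $\mathrm{Im}\,v^\dagger Fv$ is positive on the top side and negative on the bottom side.

At $z_0=M_k+i\Gamma/2$ we have $\mathrm{Re}\,F(z_0)=U(M_k)\geq0$. Any point $z$ on the right side is joined to $z_0$ by a segment shorter than $1.1\,\Gamma$. Along it, Eq.~\ref{eq:pick} with $c=M_k$ and $R=2\Gamma$ gives $|v^\dagger\Sigma'v|<0.36$. Thus
\begin{equation}
\mathrm{Re}\,v^\dagger F(z)v\geq(0.4-1.1\times0.36)\,\Gamma>0
\end{equation}
on the right side. By the same argument this quantity is negative on the left side.

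The matrix $F_0(z)=z-(M_1+M_k)/2$ obeys the same four sign conditions. Every convex combination of $F$ and $F_0$ is therefore invertible on the boundary, and $\det F$ has the same winding number, $k$, as $\det F_0$. Finally, $F(z)v=0$ implies $\mathrm{Im}\,z=\mathrm{Im}\,v^\dagger\Sigma v\geq-\Gamma/2$, and there are no zeros in the upper half-plane. This proves Result 2.

Appendix~\ref{app:extremal} gives an example in which the pole is at least $\delta-0.29\,\Gamma$ from $x_1$. The logarithm in Eq.~\ref{eq:rule} is therefore present for pole masses too.

\subsection{Masses and widths from further time-slices}
\label{sec:estimator}

So far we have used three time-slices. The correlators at $t_0,t_0+\tau,\dots,t_0+(N+1)\tau$ give the matrices $PK^jP$ for $j\leq N+1$. Expanding Eq.~\ref{eq:feshbach} at large $z$ converts these into the moments $\int s^jd\nu$ for $0\leq j\leq N-1$, as in the recursion method~\cite{Haydock:1972}. It is advantageous to reconstruct $\Sigma$ from its moments because, unlike $G$, it has no narrow structure near the resonance.

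Let $\mathcal D$ be a regular disc with real centre $c$ and radius $R\geq2\Gamma$, where $s_-<c-R$ and $c+R<s_+$. We assume nothing about $\nu$ outside $\mathcal D$. Let $\Omega$ be the union of $\mathcal D$ and the upper half-plane. Following the idea of mapping the whole domain of analyticity~\cite{Ciulli:1961,Costin:2020}, we define
\begin{equation}
\varphi(z)=\frac{2R}{3}\,\frac{1+q^{2/3}}{1-q^{2/3}},\qquad q=\frac{z-c-R}{z-c+R},\qquad0<\arg q<\frac{3\pi}{2} .
\end{equation}
The variable $q$ maps $\Omega$ onto the indicated sector, so $\varphi$ maps $\Omega$ conformally onto the upper half-plane. The lower semicircle goes to $I=(-2R/3,2R/3)$ and the real points outside $\mathcal D$ remain real. At infinity $\varphi(z)=z-c+O(1/z)$, with real Laurent coefficients. The centre moves away from the axis, to $\varphi(c)=2iR/3\sqrt3$.

We first show that $\Sigma$ retains a dispersive form in the variable $y=\varphi(z)$. For a unit vector $v$ consider
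\begin{equation}
f(y)=v^\dagger\Sigma\big(\varphi^{-1}(y)\big)v+\gamma\int_I\frac{ds}{y-s} .
\end{equation}
In the upper half-plane $\mathrm{Im}\,f$ is harmonic and at most $\Gamma/2$. As $y$ approaches a point of $I$, the imaginary part of the second term tends to $-\Gamma/2$ and that of the first is at most $\Gamma/2$. As $y$ approaches a real point outside the closure of $I$, both are non-positive. The extended maximum principle~\cite{Ransford}, which permits finitely many exceptional boundary points for a function bounded above, gives $\mathrm{Im}\,f\leq0$.

Moreover $yf(y)\to v^\dagger Bv+4\gamma R/3$ at infinity, and $f$ is real and analytic on the real axis outside $[y_-,y_+]$, where $y_\pm=\varphi(s_\pm)$. By the Herglotz representation, $f$ is the Stieltjes transform of a positive measure of that weight on $[y_-,y_+]$. As $v$ is arbitrary,
\begin{equation}
\Sigma(z)=\int_{y_-}^{y_+}\frac{d\tilde\nu(s)}{\varphi(z)-s},\qquad z\in\Omega,
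\label{eq:mapped}
\end{equation}
where $\tilde\nu$ is the difference of two positive matrix measures with weights $B+4\gamma R/3$ and $4\gamma R/3$. Re-expanding at infinity expresses the first $N$ moments of $\tilde\nu$ linearly in terms of the first $N$ moments of $\nu$.

Let $p_N(y)=T_N\big(\hat y\big)$, where $T_N$ is the Chebyshev polynomial and $\hat y=(2y-y_+-y_-)/(y_+-y_-)$. We define
\begin{equation}
\Sigma_N(z)=\int\frac{1-p_N(s)/p_N(\varphi(z))}{\varphi(z)-s}\,d\tilde\nu(s) .
\end{equation}
The integrand is a polynomial in $s$ of degree $N-1$, so $\Sigma_N$ can be computed from the $N+2$ time-slices.

At $y=\varphi(z)$ write $\hat y=(\zeta+1/\zeta)/2$, with $|\zeta(z)|=e^{-g(z)}<1$. Then $|p_N(\varphi(z))|\geq\sinh Ng(z)$, while $|p_N|\leq1$ on $[y_-,y_+]$. The integral of a scalar function against a positive matrix measure is bounded in norm by its supremum times the norm of the total weight. Subtracting $\Sigma_N$ from Eq.~\ref{eq:mapped} therefore gives, for any $k$,
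\begin{equation}
\|\Sigma(z)-\Sigma_N(z)\|\leq e_N(z)\equiv\frac{\sigma^2+8\gamma R/3}{\mathrm{Im}\,\varphi(z)\,\sinh Ng(z)},\qquad z\in\Omega .
\label{eq:eN}
\end{equation}

\paragraph{Result 3.} \emph{Let $k=1$ and $N\geq1$, and suppose that $F$ has a zero $z_p$ in the disc $\mathcal D'$ given by $|z-c|\leq R/2$. Let $z_N$ minimise $r(z)=|z-x_1-\Sigma_N(z)|+e_N(z)$ over $\mathcal D'$. Then
\begin{equation}
|z_N-z_p|\leq\tfrac74\,r(z_N)\leq\tfrac72\,e_N(z_p) .
\label{eq:pole}
\end{equation}
The rate $g(z_p)$ is optimal: for each $N$ there are two correlators that satisfy these hypotheses and agree on all $N+2$ time-slices, but whose poles $z_p$ and $z_p'$ obey}
\begin{equation}
|z_p-z_p'|\geq\frac{\Gamma\,e^{-(N+1)g(z_p)}}{6(N+1)} .
\label{eq:lower}
\end{equation}

When Result 2 applies, it supplies the required zero for the choice $c=M_1$. To prove Eq.~\ref{eq:pole}, note that Eq.~\ref{eq:pick} gives $|\Sigma'|\leq4/3\pi<3/7$ on $\mathcal D'$. Hence $|F(z_N)|\geq\frac47|z_N-z_p|$. On the other hand, Eq.~\ref{eq:eN} gives $|F(z_N)|\leq r(z_N)\leq r(z_p)\leq2e_N(z_p)$. The pair of correlators in Eq.~\ref{eq:lower} is constructed in Appendix~\ref{app:extremal}.

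The quantity $\frac74r(z_N)$ is a computable error bar on both the mass and the half-width. For a narrow resonance near $c$, with $R$ small compared with the distances to $s_\pm$,
\begin{equation}
g(z_p)\approx\frac{2R}{3\sqrt{3}\,\sqrt{(s_+-c)(c-s_-)}} .
\label{eq:rate}
\end{equation}
This does not involve $\Gamma$. If $\sigma^2$ is of order $\gamma W$, the number of time-slices needed to fix the pole to a given fraction of $\Gamma$ stays bounded as $\Gamma\to0$. Without the continuation, the same estimate applied a distance $\Gamma/2$ above the axis has a rate proportional to $\Gamma$.

\section{Results for the charmed spectra}
\label{sec:results}

We now evaluate the bounds for the lattices of Ref.~\cite{Moir:2013} and then compare with other approaches.

\subsection{Errors from omitted decays}

Ref.~\cite{Moir:2013} does not quote variances, but the finite range of $K$ bounds them. Suppose that $\Gamma_\eta(s)\leq\Gamma$ for all $s$, and let $d>0$. A Lorentzian of half-width $\eta$ centred in $[s_-,s_+]$ has weight at most $(\eta/\pi)[1/d+1/(W+d)]$ outside $[s_--d,s_++d]$. Integrating $\Gamma_\eta$ over that interval gives, whenever the denominator below is positive,
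\begin{equation}
\sigma^2\leq\frac{\gamma\,(W+2d)}{1-(\eta/\pi)\,[1/d+1/(W+d)]} .
\end{equation}

We take $\tau=a_t$, with $a_t^{-1}=5.67$~GeV, and take $E_0$ to be the ground-state $D$ or $D_s$ mass. Every tabulated level is within $1625$~MeV of its ground state, so Eq.~\ref{eq:W} gives $W<7.6$~GeV. For $\eta\leq100$~MeV and $d=400$~MeV we find $\sigma^2\leq\gamma\times9.2$~GeV. Eq.~\ref{eq:rule} then becomes
\begin{equation}
|M_j-x_j|\leq\frac{\Gamma}{2\pi}\,\mathrm{arcsinh}\,\frac{9.2~\text{GeV}}{\Gamma} .
\label{eq:charm}
\end{equation}
This applies across the whole energy range of both spectra, and the right-hand side is below $\Gamma$ for every $\Gamma\geq35$~MeV. Values are given in Table~\ref{tab:bounds}. Converting them from $x$ to energy changes them by less than $3\%$.

\begin{table}[tb]
\begin{center}
\begin{tabular}{l|ccccc}
Bound on the running width, $\Gamma$ & 25 & 50 & 100 & 200 & 400\\
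\hline
Bound on the mass shift, Eq.~\ref{eq:charm} & 27 & 48 & 83 & 144 & 244\\
Bound on the residual, $\sigma$ & 192 & 271 & 383 & 542 & 766
\end{tabular}
\caption{Bounds in MeV, rounded up, for the lattices of Ref.~\cite{Moir:2013}. The last row is the half-width of the residual interval that follows from the same input.}
\label{tab:bounds}
\end{center}
\end{table}

The bound refers to variational energies at a fixed $t_0$ and $\tau$. The published masses come from two-exponential fits, so their difference from those energies must be added. This difference and $\sigma$ can both be measured on the existing correlators.

Result 3 is less useful on these lattices. With $c=0$, $s_-=-1.5$~GeV and $R=300$~MeV, Eq.~\ref{eq:rate} gives $g\approx0.04$, so about twenty-five further time-slices are needed to gain a factor of $e$. Statistical noise, which we have not analysed, will also limit $N$. At present Result 3 shows what the correlators determine in principle.

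\subsection{Comparison with other approaches}
\label{sec:other}

The residual bounds of Ref.~\cite{Wagman:2024} place a finite-volume level within $\sigma$ of the variational energy. When $\sigma^2$ is of order $\gamma W$, this interval scales as $\sqrt{\Gamma W}$, whereas ours scales as $\Gamma\log(W/\Gamma)$. Our derivation uses only orthonormal states that diagonalise $PKP$, so it also applies to Lanczos Ritz vectors.

The gap bounds of Ref.~\cite{Detmold:2026}, of Kato--Temple type~\cite{Kato:1949}, assume that no level is missing below a given energy. Result 1 extends this type of bound to a gap filled with weakly coupled states. Setting $\Gamma=0$, $\epsilon\to0$ and $D=\Delta+\delta$ in Eq.~\ref{eq:delta}, with $\sigma<\Delta$, recovers the known quadratic bound $\delta=2\sigma^2/(\Delta+\sqrt{\Delta^2+4\sigma^2})$~\cite{Li:2005}.

Convex methods~\cite{Abbott:2026,Mutzel:2026} need no input on widths, but they bound smeared spectral functions and do not locate poles. The use of the resolvent at a complex energy to measure a line width is due to Lavine~\cite{Lavine:1978}, and was combined with the Feshbach formula to bound sojourn times in Ref.~\cite{Asch:2015}. Extremal problems for bounded densities, such as Eq.~\ref{eq:bathtub}, are classical~\cite{KreinNudelman}.

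The closest precursors of Result 3 extract resonance parameters by fitting Euclidean correlators~\cite{Michael:1989,Meissner:2010,PoleExpansion:2025}. Ref.~\cite{Meissner:2010} treats a low-lying isolated resonance and demonstrates convergence numerically, while Ref.~\cite{PoleExpansion:2025} treats one and two channels. Result 3 needs no description of the channels, and comes with an error bound and a matching lower bound on the rate.

\section{Interpretation of results}
\label{sec:interpretation}

The hybrids of Ref.~\cite{Moir:2013} appear as levels in excess of the quark-model count. Result 1 preserves this count: $k$ levels that jointly satisfy the hypothesis give $k$ Breit--Wigner masses, however closely they are spaced.

The energy scale is also stable. The lightest hybrid lies $1172$~MeV above the $D$ in the charm-light sector and $1162$~MeV above the $D_s$ in the charm-strange sector. If $\Gamma\leq200$~MeV, omitted decays move it by at most about $150$~MeV. The splittings within the supermultiplet are comparable to this error, and our bounds do not protect their pattern.

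\subsection{Comparison with scattering calculations}

It matters that $\Gamma$ bounds the running width and is not the width of the pole. The lowest $0^+$ charm-light level of Ref.~\cite{Moir:2013} is $451$~MeV above the $D$, or about $60$~MeV above the $D\pi$ threshold. A scattering calculation at the same quark masses found a bound state just below that threshold, strongly coupled to $D\pi$~\cite{Moir:2016}. Its pole has no width, yet the single-meson level misses it by about $60$~MeV. The rule of thumb is thus false if `width' means the pole width. The zero-width example of Appendix~\ref{app:extremal} has the same mechanism, a shift produced by a continuum that opens above the state.

The correlators used here do not themselves provide a useful bound $\Gamma$. It must be supplied, as the gap is for gap bounds. Golden-rule matrix elements can be estimated on the lattice~\cite{McNeile:2002}. Contamination from much higher states also contributes to $\Gamma_\eta$, and a finite window in Result 1 allows it to be excluded from the hypothesis.

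\subsection{Mixing of nearly degenerate states}
\label{sec:mixing}

Ref.~\cite{Moir:2013} also extracts singlet--triplet mixing angles for pairs of levels. Take $k=2$ and suppose that $\Gamma_\eta\leq\Gamma$ everywhere, so that $\|\mathrm{Re}\,\Sigma(x+i\bar\epsilon)\|\leq\delta$. In the variational basis write a null vector of $U(M_j)$ as $v=(\cos\chi,e^{i\alpha}\sin\chi)$, and let $v_\perp=(-\sin\chi,e^{i\alpha}\cos\chi)$. The relation $v_\perp^\dagger Uv=0$ reads $(x_2-x_1)\sin\chi\cos\chi=-v_\perp^\dagger(\mathrm{Re}\,\Sigma)v$. This gives a bound of Davis--Kahan type~\cite{Davis:1970},
\begin{equation}
|\sin2\chi|\leq\frac{2\delta}{x_2-x_1} .
\label{eq:angle}
\end{equation}
Appendix~\ref{app:extremal} shows that it is sharp, and that any angle is possible when $2\delta>x_2-x_1$.

In the $D$ and $D_s$ sectors respectively, the tabulated splittings are $33$ and $36$~MeV for the $1^+$ pairs, $3$ and $4$~MeV for the $2^-$ pairs, and $92$ and $97$~MeV for the hybrid $1^-$ pairs. For $\Gamma=25$~MeV, Table~\ref{tab:bounds} keeps the hybrid resonance vectors within about $18^\circ$ of a variational state. For $\Gamma=100$~MeV it constrains none of the three pairs. Carrying these mixing angles over to the resonances therefore needs more information than carrying over the masses.

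\section{Summary}

We have shown that energies obtained from single-meson operators approximate resonance masses with a sharp error, Eq.~\ref{eq:rule}, fixed by the variance and a bound on the running width. No gap or description of the decay channels is needed. For the excited $D$ and $D_s$ spectra this turns the estimate of one hadronic width into a theorem for $\Gamma\geq35$~MeV. The number of states and their energy scale are controlled in this way, while mixing angles generally are not.

With local analyticity, the levels correspond to an equal number of poles. The mass and width of an isolated pole follow from the same correlators with an exponentially small error, at an optimal rate that does not vanish with the width.

To turn these results into final error bars, the variances and running widths of the optimised states must be determined. That numerical work remains to be done.

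\appendix
\section{Extremal correlators}
\label{app:extremal}

Any Hermitian $A$ and compactly supported positive measure $\nu$ define, through Eq.~\ref{eq:feshbach}, a positive spectral measure with mean $A$ and covariance $\int d\nu$. Eq.~\ref{eq:K} turns this into a correlator provided that the support lies below $1/\tau$. In the first three examples we take $\tau$ small enough for this to hold and leave $E_0$ free. Sharpness refers to the class of all such correlators. Throughout, $\eta=0$.

\paragraph{Breit--Wigner mass.} Let $k=1$, $x_1=0$ and $\epsilon\leq D\leq D_*$. Give $\nu$ the density $\gamma$ on $[\delta-D,\,\delta-\epsilon^2/D]$, and place the remaining weight $\sigma^2-\gamma(D-\epsilon^2/D)$ at $\delta-D$. Eq.~\ref{eq:bathtub} is then an equality at $x=\delta$, so $M_1=\delta$. For $D=D_*$ the point mass vanishes and $\Gamma_0\leq\Gamma$ everywhere. For $D<D_*$ the point mass lies outside the open window whenever $\Delta=D-\delta$. Reflecting $\nu$ gives $M_1=-\delta$.

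\paragraph{Pole mass.} Let $k=1$, $x_1=0$, $\ell=\sigma^2/\gamma$ and $x_b=-\gamma\log(1+\ell/3\Gamma)$. Give $\nu$ the density $\gamma$ on $[x_b+3\Gamma,\,x_b+3\Gamma+\ell]$. Direct integration gives $\Sigma(x_b)=x_b$, so $G$ has a pole of zero width at $x_b$.

For $\mathrm{Re}\,z\leq x_b+\Gamma$ we have $|\Sigma'|\leq1/4\pi$. With $\epsilon=\Gamma/2$ this implies $U(x_b+\Gamma)>0$, and hence $M_1<x_b+\Gamma$. The disc of radius $2\Gamma$ about $M_1$ thus avoids the cut and is regular. Finally,
\begin{equation}
\delta=\gamma\,\mathrm{arcsinh}(\ell/\Gamma)\leq\gamma\log(1+2\ell/\Gamma)\leq|x_b|+\gamma\log6<|x_b|+0.29\,\Gamma .
\end{equation}

\paragraph{Mixing angle.} Let $k=2$, let $\Pi$ be any rank-one projector and let $M$ be an eigenvalue of $A+\delta(2\Pi-1)$, with $\delta$ from Eq.~\ref{eq:deltastar}. Give $\nu$ the density $\gamma\Pi$ on $[M-D_*,\,M-\epsilon^2/D_*]$ and $\gamma(1-\Pi)$ on the mirror image of this interval about $M$. Then $B=\sigma^2$ and $\mathrm{Re}\,\Sigma(M+i\epsilon)=\delta(2\Pi-1)$, so $M$ is a Breit--Wigner mass.

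In a Pauli-matrix decomposition, this adds an arbitrary vector of length $\delta$ to a fixed vector of length $(x_2-x_1)/2$. The sum makes an angle $2\chi$ with the fixed axis. It can saturate Eq.~\ref{eq:angle} if $2\delta<x_2-x_1$, and it can point in any direction if $2\delta>x_2-x_1$.

\paragraph{Rate of convergence.} In the notation of Section~\ref{sec:estimator}, take $x_1=c$ and
\begin{equation}
\Sigma^{(0)}=\frac{\Gamma}{4}\,\zeta(z),\qquad\Sigma^{(1)}=\frac{\Gamma}{4}\left[\zeta(z)+\frac{\zeta(z)^{N+1}}{N+1}\right].
\end{equation}
On $\Omega$ we have $\zeta=e^{-g-i\theta}$ with $0<\theta<\pi$. Since $|\sin n\theta|\leq n\sin\theta$, both functions have non-positive imaginary part, and both have modulus at most $\Gamma/2$. They are real on the real axis outside $[s_-,s_+]$ and are $O(1/z)$ at infinity. They are therefore self-energies for which $\mathcal D$ is regular.

Outside $[s_-,s_+]$ we have $|x-c|>R>\Gamma/2$, so $F$ has no zero there and both spectral measures are supported in $[s_-,s_+]$. The self-energies differ by $O(z^{-N-1})$, so the correlators agree on the first $N+2$ time-slices.

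Each map $z\mapsto c+\Sigma^{(i)}(z)$ is a contraction of $\mathcal D'$ into itself. Let the fixed points be $z_p$ for $i=0$ and $z_p'$ for $i=1$. Then $|F^{(1)}(z_p)|=\Gamma e^{-(N+1)g(z_p)}/4(N+1)$, while $F^{(1)}(z_p')=0$ and $|dF^{(1)}/dz|<3/2$ on $\mathcal D'$. This proves Eq.~\ref{eq:lower}.

\end{document}
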